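\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ve}{\varepsilon}
\newcommand{\jk}{\langle k\rangle}

\begin{document}
\title{\textbf{High-capillarity limit and global large solutions for two viscous fluids separated by a sharp interface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two immiscible incompressible viscous fluids in a periodic channel, separated by a sharp interface with surface tension $\sigma$. The densities and viscosities are arbitrary, and the heavier fluid may lie on top. First, in two dimensions we prove that an initial velocity of any size generates a unique global strong solution once $\sigma$ is large. The solution returns to rest exponentially, and the energy of the initial waves may grow like a power of $\sigma$. Second, we prove the same in three dimensions whenever the limiting flow, whose interface is flat and fixed, is regular. Third, we show that for ill-prepared data the distance to the limiting flow in $L^2(\mathbb R_+\times\Omega)$ is exactly of order $\sigma^{-1/8}$. The proof adapts the high-capillarity method of Shou, Wu, Yao and Zhang for a compressible two-fluid model. Their Strichartz estimates are unavailable in a periodic channel. We obtain the necessary smallness from the viscous layer that a fast capillary wave creates along the interface.
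\end{abstract}

\section{Introduction}
\subsection{Background}
Let $d\in\{2,3\}$, $n=d-1$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Two fluids fill the channel $\Omega=\mathbb T^n\times I$, where $I=(-\ell_-,\ell_+)$. They occupy the regions $\Omega_\pm(t)$ above and below a graph $\Gamma(t)=\{y_d=\eta(t,y')\}$, with $\eta$ of mean zero. Their motion obeys
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\rho(\partial_tu+u\cdot\nabla u)-\dv(2\mu\mathbb Du)+\nabla P=0,\quad \dv u=0&&\text{in }\Omega_\pm(t),\\
&\jump u=0,\quad\jump{P\,{\rm Id}-2\mu\mathbb Du}N=\big(\sigma H(\eta)+g\jump\rho\eta\big)N&&\text{on }\Gamma(t),\\
&\partial_t\eta=u\cdot N\ \text{ on }\Gamma(t),\qquad u=0\ \text{ on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The density $\rho=\rho_\pm$ and viscosity $\mu=\mu_\pm$ are positive constants in each phase, and $g\ge0$ is gravity. The pressure $P$ is measured from its hydrostatic value. We write $\mathbb Du$ for the symmetric gradient, $\jump\cdot$ for the upper minus the lower trace, $N=(-\nabla\eta,1)$, and $H(\eta)=\dv(\nabla\eta/|N|)$.

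Three features make large solutions hard to control.
\begin{itemize}
\item \textbf{Geometry.} The energy bounds the area of $\Gamma(t)$, but not its slope or curvature. Hence Leray's two-dimensional theory does not carry over.
\item \textbf{Fast waves.} For general data $\partial_tu$ is of size $\sigma^{1/2}$. This offsets the smallness of the slope, which is of size $\sigma^{-1/2}$.
\item \textbf{Interfacial layers.} The potential flow of a capillary wave has a tangential jump across the interface. Viscosity replaces it by a thin layer in which $\nabla u$ is large.
\end{itemize}

Local strong solutions of two-phase flow with surface tension were constructed by Denisova \cite{Den} and Pr\"uss--Simonett \cite{PS}. Global strong solutions near equilibria were obtained, in various geometries, by Tanaka \cite{Tan}, K\"ohne--Pr\"uss--Wilke \cite{KPW}, Wang--Tice--Kim \cite{WTK} and Wilke \cite{Wil}. The last two works show that surface tension above a critical value suppresses the Rayleigh--Taylor instability for small perturbations. For the one-phase small-data theory see \cite{Beale,SS}. For large data, Abels \cite{Ab} constructed varifold solutions, and Fischer--Hensel \cite{FH} proved that they agree with a strong solution while the latter exists. Global large strong solutions are known for some planar fluid--beam systems \cite{GH,Liu}, where the bending energy controls the slope. They are also known for Korteweg systems with special coefficients \cite{HMZ,GHMZ}. The limit $\sigma\to\infty$ was studied by Disconzi--Ebin \cite{DE} for one inviscid fluid, locally in time and for well-prepared data. We know of no earlier global existence theorem for strong solutions of \eqref{NS} with general large initial velocity, even when $d=2$.

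Our starting point is the work of Shou, Wu, Yao and Zhang \cite{SWYZ}, which follows Song \cite{Song}. For a compressible two-fluid model in $\mathbb R^d$, they showed that large capillarity turns the densities and potential velocities into fast waves. These waves are small in time-integrated norms, so a large solution can be built around an incompressible flow. We carry this idea over to \eqref{NS} and obtain three results.
\begin{itemize}
\item[(1)] \textbf{Global large solutions in the plane.} Every initial velocity of sufficient regularity gives a global strong solution for large $\sigma$, for either sign of $\jump\rho$.
\item[(2)] \textbf{Stability of regular limiting flows.} In both dimensions, a regular flow with a fixed flat interface is accompanied by global solutions of \eqref{NS}, even if large waves are added initially.
\item[(3)] \textbf{The exact convergence rate.} For ill-prepared data it is $\sigma^{-1/8}$.
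\end{itemize}

The remainder of this section fixes the domain, states the results and outlines the method. Section \ref{sec2} proves global existence, and Section \ref{sec3} proves the sharp rate. Appendix \ref{appA} contains elementary inequalities, and Appendix \ref{appB} treats the limiting system.

\subsection{Reformulation}
Write $x=(x',z)$, $\Sigma=\{z=0\}$ and $\Omega_\pm=\Omega\cap\{\pm z>0\}$. A hat denotes the Fourier coefficient in $x'$, with frequency $\xi\in\mathbb Z^n$ and $k=|\xi|$. Fix an even function $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $\ell_0=\frac12\min\{1,\ell_+,\ell_-\}$. For $\theta$ of mean zero on $\Sigma$, let $\bar\theta$ be the extension with coefficients $\chi(kz/\ell_0)\hat\theta(\xi)$. Set
\[
\Theta=(x',z+\bar\eta),\qquad a=\nabla\bar\eta,\qquad J=1+a_d,\qquad \cM(a)=J^{-1}\nabla\Theta .
\]
If $|a|\le\frac12$, then $\Theta$ maps $\Omega_\pm$ diffeomorphically onto $\Omega_\pm(t)$ and is the identity near $\partial\Omega$. Following Beale \cite{Beale}, define $v$ by $u\circ\Theta=\cM(a)v$. Then $\dv v=0$, $\jump v=0$, and $\partial_t\eta=v_d$ on $\Sigma$. Put
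\[
\zeta=\overline{v_d|_\Sigma}=\partial_t\bar\eta,\qquad w=v-\zeta e_d .
\]
Note that $w_d=0$ on $\Sigma$. If $\Delta_\Theta$ is the pulled-back Laplacian, the momentum equation reads
\[
\rho(\nabla\Theta)^\top\big(\partial_t(\cM v)+J^{-1}w\cdot\nabla(\cM v)\big)-\mu(\nabla\Theta)^\top\Delta_\Theta(\cM v)+\nabla(P\circ\Theta)=0 .
\]

Below, $c=c(a)$ stands for any tensor-valued function that is analytic near $0$ and independent of $\sigma$. It may differ between the phases. Products with $c$ are written schematically.

We have $2(\mathbb Du)\circ\Theta=2\mathbb Dv+c\,a\nabla v+c\,\nabla a\,v$, with coefficients that are continuous across $\Sigma$. The functions $v$, $\nabla'v$ and $\partial_zv_d=-\dv'v'$ are also continuous there. So $\partial_zv'$ enters the tangential stress conditions only through $({\rm Id}+c\,a)\jump{\mu\partial_zv'}$, and we solve for this jump. The nonlinear part of the normal stress condition is the jump of an expression
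\[
\Pi=c\,a\nabla v+c\,\nabla a\,v+\sigma c\,a\,a\nabla a ,
\]
whose last term accounts for $\sigma(H(\eta)-\Delta\eta)$. With $p=P\circ\Theta-\Pi$ and $A=-\sigma\Delta-g\jump\rho$, system \eqref{NS} becomes
\begin{equation}\label{L}
\left\{\begin{aligned}
&\rho\partial_tv-\mu\Delta v+\nabla p=f,\quad\dv v=0&&\text{in }\Omega_\pm,\\
&\jump v=0,\quad\jump{\mu(\partial_zv'+\nabla'v_d)}=-K,\quad\jump{2\mu\partial_zv_d-p}=A\eta&&\text{on }\Sigma,\\
&\partial_t\eta=v_d\ \text{ on }\Sigma,\qquad v=0\ \text{ on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{NL}
\begin{gathered}
f=B(v,v)+R,\qquad K=c\,a\nabla'v+c\,\nabla a\,v,\\
B(v_1,v_2)=-\rho\,w_1\cdot\nabla v_2-\rho\,\cM'(0)[\nabla\zeta_1]\,v_2 .
\end{gathered}
\end{equation}
Here $\zeta_1,w_1$ are built from $v_1$. We regard $K$ as a function on $\Omega_-$; it vanishes on the lower wall. Both $R$ and $\nabla K$ are finite sums of the following terms, each multiplied by some $c(a)$:
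\begin{equation}\label{list}
\begin{aligned}
&\text{(i) } a\,\partial_tv,\ a\nabla^2v;&&\text{(ii) }\nabla a\nabla v,\ \nabla^2a\,v;\\
&\text{(iii) }\nabla a\nabla a\,v,\ a\,(w\cdot\nabla v),\ a\nabla\zeta\,v,\ \nabla a\,w\,v;\quad&&\text{(iv) }\sigma a\,a\nabla^2a,\ \sigma a\nabla a\nabla a .
\end{aligned}
\end{equation}

Formally, the interface freezes as $\sigma\to\infty$ and the velocity tends to a solution of
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\rho(\partial_tV+V\cdot\nabla V)-\mu\Delta V+\nabla\pi=0,\quad\dv V=0&&\text{in }\Omega_\pm,\\
&V_d=0,\quad\jump{V'}=0,\quad\jump{\mu\partial_zV'}=0&&\text{on }\Sigma,\\
&V=0\ \text{ on }\partial\Omega,\qquad V(0)=\mathbf Pv_0 .
\end{aligned}\right.
\end{equation}
Here $\mathbf P$ is the Helmholtz projection in each layer $\Omega_\pm$ separately.

\subsection{Main results}
We use the horizontal Sobolev norms
\[
\|F\|_{s,q}^2=\sum_\xi\jk^{2s}\|\hat F(\xi,\cdot)\|_{L^q(I)}^2,\qquad\|F\|_s=\|F\|_{s,2},
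\]
and call the corresponding spaces $\cH^s_q$ and $\cH^s$. On $\Sigma$, $\|\cdot\|_s$ is the $H^s$ norm. Derivatives are taken in each phase. Let
\[
\cV=\{v\in H^1_0(\Omega):\dv v=0\},\qquad\cV^0=\{v\in\cV:v_d|_\Sigma=0\}.
\]
The data are $v_0\in\cV$ and $\eta_0$ of mean zero, with
\begin{equation}\label{data}
\|v_0\|_3+\|\nabla v_0\|_2+\sigma^{1/2}\|\eta_0\|_4\le M,\qquad M\ge1 .
\end{equation}
If $\eta_0=0$, then $v_0$ is the physical initial velocity. A \emph{strong solution} is a solution of \eqref{L}--\eqref{NL} such that, on bounded time intervals,
\[
v\in C(\cV\cap\cH^3),\quad\nabla v\in C\cH^2\cap L^2\cH^3,\quad\partial_tv,\nabla^2v\in L^2\cH^2,\quad\eta\in CH^4\cap L^2H^{9/2}.
\]
All constants may depend on $\rho_\pm,\mu_\pm,\ell_\pm,g$.

\begin{theorem}\label{T1}
Let $d=2$ and $R_0>0$. There are $C,\gamma>0$, depending on $R_0$, with the following property. If \eqref{data} holds, $\|\mathbf Pv_0\|_3\le R_0$ and $\sigma\ge CM^{32}$, then \eqref{NS} has a unique global strong solution, and
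\begin{equation}\label{decay}
\|v(t)\|_3+\sigma^{1/2}\|\eta(t)\|_4\le CMe^{-\gamma t}\qquad(t\ge0).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
Let $d=3$. There is $\alpha_0>0$ such that the conclusion of Theorem \ref{T1} holds with $R_0=\alpha_0$.
\end{theorem}

Both are special cases of a stability theorem. Set
\[
\|v\|_Z=\|v\|_{L^\infty(\mathbb R_+;\cH^3)}+\|\nabla v\|_{L^2(\mathbb R_+;\cH^3)} .
\]
A \emph{regular limiting flow} is a weak solution $V\in C(\mathbb R_+;\cH^3)\cap L^2(\mathbb R_+;\cV^0)$ of \eqref{lim}, with test functions in $\cV^0$, such that $\|V\|_Z<\infty$.

\begin{theorem}\label{T3}
Let $d\in\{2,3\}$ and $M_0\ge1$. There are $C,\gamma>0$, depending on $M_0$, with the following property. Assume \eqref{data}, and let $V$ be a regular limiting flow with $V(0)=\mathbf Pv_0$ and $\|V\|_Z\le M_0$. If $\sigma\ge CM^{32}$, then \eqref{NS} has a unique global strong solution. It satisfies \eqref{decay} and
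\begin{equation}\label{conv}
\|v\|_Z\le CM,\qquad\|v-V\|_{L^4(\mathbb R_+;\cH^3)}\le CM^2\sigma^{-1/16}.
\end{equation}
\end{theorem}

Theorems \ref{T1} and \ref{T2} follow by combining Theorem \ref{T3} with the next fact, proved in Appendix \ref{appB}.

\begin{proposition}\label{Plim}
Let $\|\mathbf Pv_0\|_3\le R_0$, where $R_0$ is arbitrary if $d=2$ and $R_0=\alpha_0$ is small if $d=3$. Then there is a regular limiting flow with $\|V\|_Z\le C(R_0)$.
\end{proposition}

\begin{remark}\normalfont
In Theorem \ref{T1} one may take $R_0=M$, so the velocity is unrestricted. The interface remains a graph and never reaches the walls. When $\rho_+>\rho_-$, the theorem shows that surface tension suppresses the Rayleigh--Taylor instability for arbitrarily large velocity perturbations.
\end{remark}

\begin{remark}\normalfont
For fixed $R_0$, the initial energy may be of order $\sigma^{1/16}$ in both dimensions. The slope of the interface is nevertheless small, of order $M\sigma^{-1/2}$. We do not treat arbitrary data at fixed $\sigma$, and we do not expect the exponent $32$ to be optimal.
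\end{remark}

Our last result identifies the rate of convergence.

\begin{theorem}\label{T4}
The solution in Theorem \ref{T3} satisfies
\begin{equation}\label{upper}
\|v-V\|_{L^2(\mathbb R_+;\cH^3)}+\sigma^{1/2}\|\eta\|_{L^2(\mathbb R_+;H^4)}\le C(M,M_0)\,\sigma^{-1/8}.
\end{equation}
Suppose also that $v_0$ and $\sigma^{1/2}\eta_0$ do not depend on $\sigma$, and that $(v_{0,d}|_\Sigma,\eta_0)\ne(0,0)$. Then there is $c_*>0$ such that, for all large $\sigma$,
\begin{equation}\label{lower}
\|v-V\|_{L^2(\mathbb R_+\times\Omega)}\ge c_*\sigma^{-1/8}.
\end{equation}
\end{theorem}

\subsection{Strategies}
The argument of \cite{SWYZ} has four parts: a frequency-by-frequency energy estimate with a cross term, Strichartz estimates for the fast unknowns, an estimate of the distance to the limiting flow, and a Gr\"onwall argument. We keep this plan and replace the second part.

(1) At frequency $\xi$, the weighted height $h=A^{1/2}\eta$ and the normal velocity $b=k^{-1/2}\hat v_d|_\Sigma$ form an oscillator of frequency $\omega\simeq\sigma^{1/2}k^{3/2}$. We differentiate the cross term $(\hat v,\psi)_\rho\,\overline{\hat h}$ for two test fields $\psi$ with layers of width $\omega^{-1/2}$.

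(2) One of these fields has no normal trace on $\Sigma$, so it does not feel the capillary force. It still measures $b$, because the tangential velocity is continuous across $\Sigma$. Thus $b$ is close to a slowly varying quantity while it oscillates rapidly, and so it is small. This yields a damping rate $\sigma^{1/4}k^{7/4}$ for $k\le\sigma$, instead of $k^2$. Such damping is classical in the physics of interfacial waves \cite{Har}. Its use in a singular limit goes back to Desjardins--Grenier--Lions--Masmoudi \cite{DGLM}, for sound waves near a rigid wall.

(3) The damping improves the bound for $\partial_tv$ in $L^2_t$ from $\sigma^{1/2}$ to $\sigma^{3/8}$. Since $a=O(\sigma^{-1/2})$, every term in \eqref{list} is then $O(\sigma^{-1/8})$.

(4) The difference $v-V$ is not small in the energy norm. We estimate it in $L^2_t$ by duality, and we estimate $B$ so that one factor needs only a time-integrated norm. A contraction argument then closes the proof.

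\subsection{Notations}
We write $X_1\lesssim X_2$ when $X_1\le CX_2$ with $C$ independent of $\sigma$, $\xi$ and time. Time norms are over $\mathbb R_+$ unless an interval is specified. We always assume $\sigma\ge1+2g|\jump\rho|$, so that the symbol of $A$ is comparable to $\sigma k^2$ for $k\geq1$. Set
\[
(v,\psi)_\rho=\int\rho\,v\cdot\overline\psi,\qquad\fa(v,\psi)=\int2\mu\,\mathbb Dv:\overline{\mathbb D\psi}.
\]
On $\cV$ we have $\fa(v,v)\simeq\|\nabla v\|_0^2$.

At a fixed frequency, $\nabla=(i\xi,\partial_z)$ and $\|\cdot\|$ is the norm of $L^2(I)$. The space $\cV_\xi$ consists of the divergence-free fields in $H^1_0(I;\mathbb C^d)$. For $\psi\in\cV_\xi$ and $\xi\ne0$, put $b[\psi]=k^{-1/2}\psi_d(0)$. Since $\partial_z\psi_d=-i\xi\cdot\psi'$, we have
\begin{equation}\label{basic}
|b[\psi]|\lesssim\|\psi\|\lesssim\jk^{-1}\|\nabla\psi\| .
\end{equation}
The second inequality holds for every $\xi$ and every function vanishing on a wall.

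\section{Proof of Theorem \ref{T3}}\label{sec2}
\subsection{Uniform estimates for the linear system}
Let $h=A^{1/2}\eta$ and $U=(v,h)$, and let $b$ be the mean-zero function on $\Sigma$ with coefficients $b[\hat v]$. For $\xi\neq0$ define
\[
\omega=(kA)^{1/2}\simeq\sigma^{1/2}k^{3/2},\qquad m=\min\{\sigma^{1/8}k^{7/8},\ \sigma^{1/2}k^{1/2}\}.
\]
The minimum is the first entry exactly when $k\le\sigma$. In both ranges,
\begin{equation}\label{m}
m\ge\sigma^{1/8}k^{1/2},\qquad\omega\lesssim\sigma^{3/8}k\,m .
\end{equation}
We also write $m$ for the Fourier multiplier. Define
\[
\mathcal E=\|v\|_3+\|h\|_3,\qquad\mathcal D=\|\nabla v\|_3+\|(mh,mb)\|_3,\qquad\mathcal I(U)=\mathcal E+\sigma^{-3/8}\|\nabla v\|_2 .
\]
Let $X$ be the Banach space of pairs $U$ that are continuous in the norm $\mathcal I$, satisfy $v(t)\in\cV$ and $\partial_t\eta=v_d|_\Sigma$, and have
\[
\|U\|_X=\sup_t\mathcal I(U(t))+\|\mathcal D\|_{L^2}+\sigma^{-3/8}\|(\partial_tv,\nabla^2v)\|_{L^2\cH^2}<\infty .
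\]
On bounded intervals this is the class of strong solutions. For the forcing, put
\[
|f|_3^2=\sum_\xi\jk^6\sup_{\psi\in H^1_0(I)}\frac{|\int\hat f\cdot\overline\psi|^2}{\|\nabla\psi\|^2},\qquad\text{so that}\quad|f|_3\lesssim\|f\|_2 .
\]
Let $Y$ be the Banach space of pairs $(f,K)$, with $K$ defined on $\Omega_-$ and zero on the lower wall, normed by
\[
\|(f,K)\|_Y=\big\||f|_3\big\|_{L^2}+\|\nabla K\|_{L^2\cH^2}+\sigma^{-3/8}\big(\|f\|_{L^2\cH^2}+\|\partial_tK\|_{L^2\cH^1}\big).
\]
We abbreviate $(f,0)$ to $f$.

\begin{proposition}\label{Plin}
Let $v_0\in\cV$, $\mathcal I(U_0)<\infty$ and $(f,K)\in Y$. Then the linear system \eqref{L} has a unique solution $U\in X$ with $U(0)=U_0$, and
\begin{gather}
\mathcal E(t)^2+\int_0^t\|\nabla v\|_3^2\lesssim\mathcal E(0)^2+\int_0^t\big(|f|_3^2+\|\nabla K\|_2^2\big),\label{en}\\
\|U\|_X\lesssim\mathcal I(U_0)+\|(f,K)\|_Y.\label{lin}
\end{gather}
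If $K|_{t=0}=0$, then \eqref{lin} also holds on every interval $(0,T)$, uniformly in $T$.
\end{proposition}

We prove this one frequency at a time, and we drop the hats in the next two subsections. The weak form of \eqref{L} is
\begin{equation}\label{weak}
\frac d{dt}(v,\psi)_\rho+\fa(v,\psi)+\omega h\,\overline{b[\psi]}=\langle\mathcal F,\psi\rangle,\qquad\partial_th=\omega b,\qquad\psi\in\cV_\xi,
\end{equation}
where $\langle\mathcal F,\psi\rangle=\int f\cdot\overline\psi+K|_{z=0}\cdot\overline{\psi'(0)}$. For $\xi=0$, the terms with $h$ and $b$ are absent. Put
\[
\mathfrak f(t)=\sup_\psi\frac{|\langle\mathcal F,\psi\rangle|}{\|\nabla\psi\|},\qquad\cT=\|v_0\|+|h_0|+\|\mathfrak f\|_{L^2}.
\]
Write the boundary term as $\int_{-\ell_-}^0\partial_z(K\cdot\overline{\psi'})$ and use \eqref{basic}. This gives
\begin{equation}\label{fsum}
\sum_\xi\jk^6\mathfrak f^2\lesssim|f|_3^2+\|\nabla K\|_2^2 .
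\end{equation}

\subsection{Dissipative estimates for $(h,b)$}
We first construct the two test fields.

\begin{lemma}\label{Ltest}
Let $\xi\ne0$ and $0<\ve\le1$. There are $\psi^0,\psi^1\in\cV_\xi$ with $b[\psi^0]=0$ and $b[\psi^1]=1$, and numbers $c_0,c_1\simeq1$ independent of $\ve$, such that for all $v\in\cV_\xi$
\begin{align*}
&\|\psi^0\|\lesssim\ve^{-1/2},&&\|\nabla\psi^0\|\lesssim k\ve^{-3/2},&&|(v,\psi^0)_\rho-c_0b[v]|\lesssim\ve^{1/2}k^{-1}\|\nabla v\|,\\
&\|\psi^1\|\lesssim1,&&\|\nabla\psi^1\|\lesssim k\ve^{-1/2},&&|(v,\psi^1)_\rho-c_1b[v]|\lesssim\ve^{3/2}k^{-1}\|\nabla v\|.
\end{align*}
\end{lemma}

\begin{proof}
For real $\phi\in H^2_0(I)$ set
\begin{equation}\label{stream}
\psi[\phi]=k^{-1/2}\big(ik^{-1}\xi\,\partial_z\phi,\ k\phi\big)\in\cV_\xi .
\end{equation}
Then $b[\psi[\phi]]=\phi(0)$. Let $\theta=v_d$. Since $\partial_z\theta=-i\xi\cdot v'$, we have $\theta\in H^2_0(I)$ and $\|k^2\theta-\partial_z^2\theta\|\lesssim k\|\nabla v\|$. Using the variable $r=|z|$ in each layer,
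\[
(v,\psi[\phi])_\rho=\sum_\pm\rho_\pm Q_\pm(\phi),\qquad Q_\pm(\phi)=k^{-3/2}\int_0^{\ell_\pm}(\theta_r\phi_r+k^2\theta\phi)\,dr .
\]
If $\phi(\ell_\pm)=0$, an integration by parts gives
\begin{equation}\label{Q}
\big|Q_\pm(\phi)\pm k^{-3/2}\partial_z\theta(0)\,\phi(0)\big|\lesssim k^{-1/2}\|\nabla v\|\,\|\phi\| .
\end{equation}

Let $S_\pm(r)=\sinh(k(\ell_\pm-r))/\sinh(k\ell_\pm)$. Because $\partial_r^2S_\pm=k^2S_\pm$, we have
\[
Q_\pm(S_\pm)=\coth(k\ell_\pm)\,b[v].
\]
Put $\delta=\ell_0\ve/k$, $\kappa(r)=r\chi(r)$, and
\[
\widetilde S_\pm=S_\pm-\delta\,\partial_rS_\pm(0)\,\kappa\Big(\frac r\delta\Big)+\delta\,\partial_rS_\pm(\ell_\pm)\,\kappa\Big(\frac{\ell_\pm-r}\delta\Big).
\]
The function $\widetilde S_\pm$ has the same end values as $S_\pm$, and its derivative vanishes at both ends. Since $|\partial_rS_\pm|\lesssim k$, for $j\le2$ we have
\[
\|\partial_r^jS_\pm\|\lesssim k^{j-\frac12},\qquad\|\partial_r^j(\widetilde S_\pm-S_\pm)\|\lesssim\ve\,\delta^{\frac12-j},\qquad\|\partial_r^j\chi(\cdot/\delta)\|\lesssim\delta^{\frac12-j}.
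\]
Define, in the layer $\pm$,
\[
\phi^1=\widetilde S_\pm,\qquad\phi^0=\rho_\pm^{-1}\big(\widetilde S_\pm-\chi(r/\delta)\big).
\]
Both functions belong to $H^2_0(I)$, with $\phi^1(0)=1$ and $\phi^0(0)=0$. The fields $\psi^j=\psi[\phi^j]$ obey the stated norm bounds.

By \eqref{Q},
\begin{align*}
Q_\pm(\widetilde S_\pm)&=\coth(k\ell_\pm)\,b[v]+O(\ve^{3/2}k^{-1}\|\nabla v\|),\\
Q_\pm(\chi(\cdot/\delta))&=\mp k^{-3/2}\partial_z\theta(0)+O(\ve^{1/2}k^{-1}\|\nabla v\|).
\end{align*}
In $(v,\psi^0)_\rho$ the densities cancel, and so do the two terms containing $\partial_z\theta(0)$. The lemma follows with $c_0=\sum_\pm\coth(k\ell_\pm)$ and $c_1=\sum_\pm\rho_\pm\coth(k\ell_\pm)$.
\end{proof}

\begin{lemma}\label{Ldamp}
Every solution of \eqref{weak} satisfies
\[
\sup_t(\|v\|+|h|)+\|\nabla v\|_{L^2_tL^2}+m\|(h,b)\|_{L^2_t}\lesssim\cT .
\]
\end{lemma}

\begin{proof}
We work on a bounded time interval; the constants do not depend on it. Testing with $v$ gives
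\begin{equation}\label{enxi}
\frac12\frac d{dt}\big((v,v)_\rho+|h|^2\big)+\fa(v,v)\le\mathfrak f\,\|\nabla v\| .
\end{equation}
This bounds the first two terms.

Now let $\xi\ne0$. For fixed $\psi\in\cV_\xi$, \eqref{weak} gives
\[
\frac d{dt}\big((v,\psi)_\rho\overline h\big)=\omega(v,\psi)_\rho\overline b-\omega|h|^2\,\overline{b[\psi]}+\big(\langle\mathcal F,\psi\rangle-\fa(v,\psi)\big)\overline h .
\]
Write $\mathsf h=\|h\|_{L^2_t}$ and $\mathsf b=\|b\|_{L^2_t}$. Integrating in time,
\begin{equation}\label{cross}
\Big|\int(v,\psi)_\rho\overline b\,dt-\overline{b[\psi]}\,\mathsf h^2\Big|\lesssim\omega^{-1}\big(\|\psi\|\cT^2+\|\nabla\psi\|\,\cT\mathsf h\big).
\end{equation}

Suppose $k\le\sigma$, and take $\ve=(k/\sigma)^{1/4}$. Then $\omega\simeq k^2\ve^{-2}$ and $m=k\ve^{-1/2}$. Insert $\psi^0$ and then $\psi^1$ in \eqref{cross}. By Lemma \ref{Ltest},
\begin{equation}\label{two}
\mathsf b^2\lesssim\frac\cT m\Big(\mathsf b+\mathsf h+\frac\cT m\Big),\qquad
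\mathsf h^2\lesssim\mathsf b^2+\ve\frac\cT m\Big(\mathsf b+\mathsf h+\frac\cT m\Big).
\end{equation}
Young's inequality yields $\mathsf b+\mathsf h\lesssim\cT/m$.

Suppose $k>\sigma$. Then $m\le k$, and \eqref{basic} gives $\mathsf b\lesssim\cT/k\le\cT/m$. Using $\psi^1$ with $\ve=1$ in \eqref{cross},
\[
\mathsf h^2\lesssim k^{-2}\cT^2+\omega^{-1}\cT^2+k\omega^{-1}\cT\mathsf h .
\]
Since $\omega\lesssim k^2$, we get $\mathsf h\lesssim k\omega^{-1}\cT\simeq\cT/m$.
\end{proof}

\subsection{Estimates for the time and normal derivatives}
\begin{lemma}\label{Lhigh}
Problem \eqref{weak} has a unique solution. With norms in $L^2_tL^2(I)$ unless otherwise marked, it satisfies
\[
\|(\partial_tv,\partial_z^2v)\|+\|\nabla v\|_{L^\infty_tL^2}\lesssim\|\nabla v_0\|_{L^2(I)}+\sigma^{3/8}\jk\cT+\|(f,\nabla K)\|+\jk^{-1}\|\partial_tK\| .
\]
There is a pressure for which \eqref{L} holds.
\end{lemma}

\begin{proof}
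Use Galerkin approximations in subspaces of $\cV_\xi$ containing $v_0$. They satisfy \eqref{enxi}, and they may be tested with $\partial_tv$. This gives
\begin{multline*}
(\partial_tv,\partial_tv)_\rho+\frac12\frac d{dt}\fa(v,v)\\
=\operatorname{Re}\Big(-\omega h\,\overline{b[\partial_tv]}+\int f\cdot\overline{\partial_tv}+\int_{-\ell_-}^0\big(\partial_zK\cdot\overline{\partial_tv'}+K\cdot\overline{\partial_t\partial_zv'}\big)\Big).
\end{multline*}
Integrate in time, integrate the last term by parts in $t$, and use \eqref{basic}. We obtain
\begin{multline*}
\|\partial_tv\|^2+\|\nabla v\|_{L^\infty_tL^2}^2\\
\lesssim\|\nabla v_0\|_{L^2(I)}^2+\omega^2\|h\|_{L^2_t}^2+\|(f,\partial_zK)\|^2+\|K\|_{L^\infty_tL^2}^2+\cT\|\partial_tK\| .
\end{multline*}
On bounded intervals, a subsequence of the approximations of $h$ converges uniformly. So the limit solves \eqref{weak} and satisfies the same bound. Uniqueness follows from \eqref{enxi}.

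By Lemma \ref{Ldamp} and \eqref{m}, $\omega\|h\|_{L^2_t}\lesssim\sigma^{3/8}k\cT$. Moreover,
\[
\|K\|_{L^\infty_tL^2}^2\le2\|K\|\|\partial_tK\|\lesssim\|\nabla K\|^2+\jk^{-2}\|\partial_tK\|^2 .
\]
This holds on $\mathbb R_+$, and also on $(0,T)$ if $K|_{t=0}=0$. The bounds for $\partial_tv$ and $\nabla v$ follow.

Next fix $t$ and put $\beta=\|\partial_tv\|+\|f\|+\jk\|\nabla v\|$, with norms in $L^2(I)$. Test fields supported in one layer give the first equation of \eqref{L} for some distribution $p$. Since $\partial_z^2v_d=-i\xi\cdot\partial_zv'$, its vertical component gives $\|\partial_zp\|\lesssim\beta$. Its horizontal component reads
\[
i\xi p=\mu\partial_z^2v'+W_0,\qquad\|W_0\|\lesssim\beta .
\]
For $\xi\ne0$, Lemma \ref{LA2} applied to $i\xi p$ gives $k\|p\|\lesssim\beta$. Hence $\|\partial_z^2v\|\lesssim\beta$ for every $\xi$.

The stress conditions now follow by integrating \eqref{weak} by parts. For $\xi=0$, the normal condition is arranged by choosing the constants in $p$.
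\end{proof}

To obtain Proposition \ref{Plin}, square the estimates of Lemmas \ref{Ldamp} and \ref{Lhigh}, multiply them by $\jk^6$ and $\sigma^{-3/4}\jk^4$ respectively, and sum using \eqref{fsum}. Estimate \eqref{en} comes from \eqref{enxi} in the same way. Each Fourier coefficient of $v$ is continuous in time with values in $H^1$, by interpolation in each layer. The suprema in time were taken before summation, so $U$ is continuous in the norm $\mathcal I$.

\subsection{Estimates for the error $v-V$}
The next lemma concerns functions on $\Omega$. It shows that the error is controlled by its normal trace.

\begin{lemma}\label{Lerr}
Let $y\in L^2(0,T;\cV)\cap C([0,T];L^2)$ satisfy, for all $\psi\in\cV^0$,
\[
\frac d{dt}(y,\psi)_\rho+\fa(y,\psi)=\langle G,\psi\rangle,\qquad(y(0),\psi)_\rho=0 .
\]
Assume $|\langle G,\psi\rangle|\le(g_1+g_2)\|\nabla\psi\|_0$ with $g_1,g_2\in L^2(0,T)$. Let $b_y$ have coefficients $b[\hat y]$. Then, uniformly in $T$,
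\[
\|y\|_{L^2(0,T;L^2)}\lesssim\|b_y\|_{L^2(0,T;L^2)}+\|g_1\|_{L^1(0,T)}+\|g_2\|_{L^2(0,T)} .
\]
\end{lemma}

\begin{proof}
Let $\varphi$, with values in $\cV^0$, solve the backward problem
\[
-(\partial_t\varphi,\psi)_\rho+\fa(\varphi,\psi)=(y,\psi)_\rho\quad(\psi\in\cV^0),\qquad\varphi(T)=0 .
\]
Testing its Galerkin approximations with $\partial_t\varphi$ and $\langle\nabla'\rangle^2\varphi$ gives
\[
\|\partial_t\varphi\|_{L^2L^2}+\|\nabla\varphi\|_{L^\infty L^2}+\|\nabla\varphi\|_{L^2\cH^1}\lesssim\|y\|_{L^2L^2}.
\]
In the notation \eqref{stream}, let $\Psi$ have coefficients $b[\hat y]\,\psi[\chi(kz/\ell_0)]$ for $\xi\neq0$, and mean zero in $x'$. Then $y-\Psi\in\cV^0$ and $\|\Psi\|_0+\|\nabla\Psi\|_{-1}\lesssim\|b_y\|_0$.

Test the equation for $\varphi$ with $y-\Psi$, and the equation for $y$ with $\varphi$. The endpoint terms in time vanish, so
\[
\int_0^T(y,y)_\rho=\int_0^T\big((y+\partial_t\varphi,\Psi)_\rho-\fa(\varphi,\Psi)+\langle G,\varphi\rangle\big).
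\]
The right side is at most $\|y\|_{L^2L^2}$ times the asserted bound.
\end{proof}

\subsection{Estimates for the nonlinear terms}
We use the product laws of Lemma \ref{LA1} throughout. By \eqref{basic} and \eqref{A2}, $\|v\|_{L^4\cH^3}+\|v\|_{L^4\cH^3_\infty}\lesssim\|v\|_Z$.

\begin{lemma}\label{LB}
For $v_1,v_2\in\cV$,
\begin{gather}
|B(v_1,v_2)|_3+|B(v_2,v_1)|_3\lesssim\|v_1\|_3\|v_2\|_{3,\infty},\label{B1}\\
\|(w_1\cdot\nabla v_2,\ \nabla\zeta_1v_2,\ w_1v_2)\|_2\lesssim\|v_1\|_3\|\nabla v_2\|_3+\|\nabla v_1\|_3\|v_2\|_3.\label{B2}
\end{gather}
Consequently,
\begin{equation}\label{B3}
\|B(v_1,v_2)\|_Y+\|B(v_2,v_1)\|_Y\lesssim\big(\|v_1\|_{L^4\cH^3}+\sigma^{-3/8}\|v_1\|_Z\big)\|v_2\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat\zeta=\chi(kz/\ell_0)k^{1/2}b[\hat v]$. Hence
\begin{equation}\label{zeta}
\|\zeta\|_{3,q}+\|\nabla\zeta\|_{2,q}+\|\nabla^2\zeta\|_{1,q}\lesssim\|v\|_{3,q}\qquad(q=2,\infty).
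\end{equation}
Since $w_{1,d}=0$ on $\Sigma$ and $\dv w_1=-\partial_z\zeta_1$, the following holds in distributions on all of $\Omega$:
\[
\rho\,w_1\cdot\nabla v_2=\dv(\rho\,v_2\otimes w_1)+\rho\,\partial_z\zeta_1\,v_2 .
\]
Thus $|B(v_1,v_2)|_3\lesssim\|v_2\otimes w_1\|_3+\|\nabla\zeta_1v_2\|_2$. Either factor may be placed in $L^\infty_z$, which proves \eqref{B1}.

Incompressibility gives $\|w_{1,d}\|_{2,\infty}\lesssim\|v_{1,d}\|_{2,\infty}\lesssim\|v_1\|_3$. This bounds $w_{1,d}\partial_zv_2$. The other products in \eqref{B2} are at most $C\|v_1\|_{3,\infty}\|v_2\|_3$. Finally, \eqref{B3} follows from H\"older's inequality in time.
\end{proof}

Write $\mathcal N(U)=(R,K)$ for the remaining terms in \eqref{NL}. Note that $\mathcal N(0)=0$.

\begin{lemma}\label{LN}
If $\sigma$ is large and $\|U_1\|_X,\|U_2\|_X\le\sigma^{1/4}$, then
\[
\|\mathcal N(U_1)-\mathcal N(U_2)\|_Y\lesssim\sigma^{-1/8}\big(\|U_1\|_X+\|U_2\|_X\big)\|U_1-U_2\|_X .
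\]
The same holds on any time interval.
\end{lemma}

\begin{proof}
Let $\varrho=\|U\|_X\le\sigma^{1/4}$. We have $|\hat\eta|\lesssim\sigma^{-1/2}k^{-1}|\hat h|$, and the extension is supported in $|z|\le\ell_0/k$. With \eqref{m} and \eqref{A2}, this gives
\begin{gather*}
\|(a,\nabla a)\|_{L^\infty\cH^2_\infty}+\|(\nabla a,\nabla^2a)\|_{L^2\cH^2}\lesssim\sigma^{-1/2}\varrho,\\
\|v\|_{L^\infty\cH^2_\infty}\lesssim\sigma^{3/16}\varrho,\qquad\|(\partial_tv,\nabla^2v)\|_{L^2\cH^2}\lesssim\sigma^{3/8}\varrho .
\end{gather*}
In particular $a$ is small in $\cH^2_\infty$. So multiplication by $c(a)$ is bounded on $\cH^1$ and $\cH^2$.

Using also \eqref{B2}, the four groups in \eqref{list} are bounded in $L^2\cH^2$ by constant multiples of
\[
\text{(i) }\sigma^{-1/8}\varrho^2,\qquad\text{(ii) }\sigma^{-5/16}\varrho^2,\qquad\text{(iii), (iv) }\sigma^{-1/2}\varrho^3 .
\]
Hence $\|(R,\nabla K)\|_{L^2\cH^2}\lesssim\sigma^{-1/8}\varrho^2$.

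Since $\partial_ta=\nabla\zeta$, the derivative $\partial_tK$ is a sum of coefficients $c(a)$ times
\[
a\nabla'\partial_tv,\qquad\nabla a\,\partial_tv,\qquad\nabla\zeta\,\nabla'v,\qquad\nabla^2\zeta\,v,\qquad\nabla\zeta\,\nabla a\,v .
\]
The first two are $O(\sigma^{-1/8}\varrho^2)$ in $L^2\cH^1$. By \eqref{zeta} with $q=\infty$, the last three are bounded in $\cH^1$ by $C\|\nabla v\|_3\|v\|_3$. So $\|\partial_tK\|_{L^2\cH^1}\lesssim\varrho^2$, and therefore $\|\mathcal N(U)\|_Y\lesssim\sigma^{-1/8}\varrho^2$.

Each term above is $c(a)$ times two or three factors that are linear in $U$. To estimate differences, change one factor at a time and use the Lipschitz bound for $c$ in Lemma \ref{LA1}.
\end{proof}

The next lemma absorbs the large linear terms produced by $B$.

\begin{lemma}\label{LG}
Let $v_*$ take values in $\cV$, with $\|v_*\|_{L^4\cH^3}\le M_1$ and $\|v_*\|_Z\le\sigma^{3/8}$. Let $\tau_1,\tau_2\in[0,1]$. If $U\in X$ solves \eqref{L} with forcing $(f+\tau_1B(v_*,v)+\tau_2B(v,v_*),K)$, then
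\[
\|U\|_X\le C(M_1)\big(\mathcal I(U(0))+\|(f,K)\|_Y\big).
\]
This also holds on $(0,T)$ when $K|_{t=0}=0$.
\end{lemma}

\begin{proof}
By \eqref{B1} and \eqref{A2}, for any $\nu>0$,
\[
|B(v_*,v)|_3^2+|B(v,v_*)|_3^2\le\nu\|\nabla v\|_3^2+C_\nu\|v_*\|_3^4\|v\|_3^2 .
\]
Insert this in \eqref{en} with $\nu$ small. Gr\"onwall's lemma bounds $\|v\|_Z$ as claimed. Then \eqref{B3} bounds the full forcing in $Y$, and \eqref{lin} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
In this subsection the implicit constants may depend on $M_0$, but not on $M$. We assume $\sigma\ge CM^{32}$ with $C$ large.

\subsubsection*{Existence}
Since $V_d=0$ on $\Sigma$, we have $B(V,V)=-\rho V\cdot\nabla V$. By \eqref{B3}, $\|B(V,V)\|_Y\lesssim1$. Let $U_*=(v_*,h_*)$ solve the linear system \eqref{L} with initial value $(v_0,A^{1/2}\eta_0)$ and forcing $B(V,V)$. Proposition \ref{Plin} gives $\|U_*\|_X\lesssim M$.

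Put $y=v_*-V$. Test fields in $\cV^0$ do not see the term $A\eta$, and $y(0)=v_0-\mathbf Pv_0$ is orthogonal to them. So Lemma \ref{Lerr} applies to $\langle\nabla'\rangle^3y$ with $G=0$. Together with \eqref{m}, it gives $\|y\|_{L^2\cH^3}\lesssim\sigma^{-1/8}M$. Interpolating with $\|y\|_{L^\infty\cH^3}\lesssim M$, we find
\begin{equation}\label{y}
\|y\|_{L^4\cH^3}\lesssim\sigma^{-1/16}M,\qquad\|v_*\|_{L^4\cH^3}\lesssim1 .
\end{equation}
By \eqref{B3}, the residual
\[
f_*=B(v_*,v_*)-B(V,V)=B(y,v_*)+B(V,y)
\]
satisfies $\|f_*\|_Y\lesssim\sigma^{-1/16}M^2$.

Let $\mathbf L:Y\to X$ be the solution operator of \eqref{L} with zero initial value, and put $\mathcal BU=B(v_*,v)+B(v,v_*)$. Suppose $F-\tau\mathcal B\mathbf LF=F'$ with $\tau\in[0,1]$. Lemma \ref{LG} gives $\|\mathbf LF\|_X\lesssim\|F'\|_Y$, and then \eqref{B3} gives $\|F\|_Y\lesssim\|F'\|_Y$. By the method of continuity, ${\rm Id}-\mathcal B\mathbf L$ is invertible on $Y$. The operator $\mathbf L_*=\mathbf L({\rm Id}-\mathcal B\mathbf L)^{-1}$ has norm $\lesssim1$.

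The pair $U=U_*+\widetilde U$ solves \eqref{L}--\eqref{NL} if $\widetilde U=(\tilde v,\tilde h)$ is a fixed point of
\[
\Phi(\widetilde U)=\mathbf L_*\big(f_*+B(\tilde v,\tilde v)+\mathcal N(U_*+\widetilde U)\big).
\]
On the ball of radius $r\le1$ in $X$, Lemmas \ref{LB} and \ref{LN} give
\[
\|\Phi(\widetilde U)\|_X\lesssim\sigma^{-1/16}M^2+r^2,\qquad\operatorname{Lip}\Phi\lesssim r+\sigma^{-1/8}M .
\]
Take $r=C_1\sigma^{-1/16}M^2$ with $C_1$ large, and then enlarge $C$ so that $r$ is small. Then $\Phi$ is a contraction of this ball. The resulting solution satisfies
\begin{equation}\label{sol}
\|U\|_X\lesssim M,\qquad\|v\|_{L^4\cH^3}\lesssim1,
\end{equation}
and \eqref{conv} follows from \eqref{y}. Since $|a|\lesssim M\sigma^{-1/2}$ is small, the change of variables can be reversed. This gives a global solution of \eqref{NS}.

\subsubsection*{Uniqueness}
Let $U_1$ be another strong solution with the same data, and put $U^\sharp=U_1-U$. Suppose that $U^\sharp=0$ on $[0,t_0]$, where $t_0\ge0$. Its norm $\lambda(T)$ in $X$ over $(0,T)$ tends to $0$ as $T\downarrow t_0$.

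The difference solves \eqref{L} with forcing
\[
B(v,v^\sharp)+B(v^\sharp,v)+B(v^\sharp,v^\sharp)+\mathcal N(U_1)-\mathcal N(U),
\]
whose $K$-component vanishes at $t=0$. By \eqref{sol} and Lemmas \ref{LB}--\ref{LG}, for $T$ near $t_0$,
\[
\lambda(T)\lesssim\big(\lambda(T)+\sigma^{-1/8}M\big)\lambda(T).
\]
So $\lambda(T)=0$ for some $T>t_0$. By continuity, the solutions agree wherever both exist.

\subsubsection*{Decay}
We use Datko's argument \cite{Dat}. Apply Lemma \ref{LG} on $(t_0,\infty)$ with $v_*=v$, $\tau_1=1$ and $\tau_2=0$. Lemma \ref{LN} allows us to absorb $\mathcal N(U)$. Since $\mathcal I(U)\lesssim\mathcal D$, we obtain, for every $t_0\ge0$,
\[
\sup_{t\ge t_0}\mathcal I(U(t))^2+\int_{t_0}^\infty\mathcal I(U(t))^2\,dt\lesssim\mathcal I(U(t_0))^2 .
\]
As a function of $t_0$, the integral is bounded by a constant times minus its own derivative. It therefore decays exponentially. The bound on the supremum gives $\mathcal I(U(t))^2\lesssim\int_{t-1}^t\mathcal I(U)^2$ for $t\ge1$, and \eqref{decay} follows.\qed

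\section{Proof of Theorem \ref{T4}}\label{sec3}
In this section the constants may depend on $M$ and $M_0$.

\subsection{The upper bound}
By \eqref{m} and \eqref{sol}, $\|(h,b)\|_{L^2H^3}\lesssim\sigma^{-1/8}$. This proves the estimate for $\eta$.

Let $y=v-V$. Against test fields in $\cV^0$, its forcing is $B(y,v)+B(V,y)+\mathcal N(U)$. Apply Lemma \ref{Lerr} to $\langle\nabla'\rangle^3y$. By \eqref{B1}, \eqref{fsum} and Lemma \ref{LN}, we may take
\[
g_1=Cq\|y\|_3,\qquad q=\|v\|_{3,\infty}+\|V\|_{3,\infty},\qquad\|g_2\|_{L^2}\lesssim\sigma^{-1/8}.
\]
Here $\|q\|_{L^2}\lesssim1$. Thus, for all $T$,
\[
\|y\|_{L^2(0,T;\cH^3)}\le C\sigma^{-1/8}+C\int_0^Tq\,\|y\|_3\,dt .
\]
Divide $\mathbb R_+$ into $j_0\lesssim1$ intervals $(t_{j-1},t_j)$ on each of which $C\|q\|_{L^2}\le\frac12$. The numbers $Y_j=\|y\|_{L^2(0,t_j;\cH^3)}$ satisfy
\[
Y_j\le2C\sigma^{-1/8}+\sum_{i<j}Y_i .
\]
Hence $Y_{j_0}\le2^{j_0}C\sigma^{-1/8}$, which proves \eqref{upper}.

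\subsection{The lower bound}
Fix $\xi\ne0$ at which $(\hat v_{0,d}|_\Sigma,\hat\eta_0)\ne(0,0)$. We drop the hats and let the constants depend on $\xi$ and the data. The solution satisfies \eqref{weak} with $\cT\lesssim1$. Take $\ve=(k/\sigma)^{1/4}$, so that $\omega\simeq\ve^{-2}$.

With $\psi^1$ from Lemma \ref{Ltest}, define
\[
\mathcal Z_\pm=(v,\psi^1)_\rho\pm i\sqrt{c_1}\,h .
\]
By \eqref{weak} and Lemma \ref{Ltest},
\[
\big|\partial_t\mathcal Z_\pm\mp i\omega c_1^{-1/2}\mathcal Z_\pm\big|\lesssim\omega\ve^{3/2}\|\nabla v\|+\ve^{-1/2}\big(\|\nabla v\|+\mathfrak f\big).
\]
The right side is $O(\ve^{-1/2})$ in $L^2_t$. It follows that
\[
|\mathcal Z_\pm(t)|\ge|\mathcal Z_\pm(0)|-C(t/\ve)^{1/2}.
\]
Now $\mathcal Z_\pm(0)=c_1b(0)\pm i\sqrt{c_1}\,h(0)+O(\ve^{3/2})$. For large $\sigma$, at least one of these two numbers is bounded away from zero. For that sign, $|\mathcal Z_\pm(t)|\gtrsim1$ on a time interval of length comparable to $\ve$. Therefore
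\[
\ve\lesssim\|\mathcal Z_\pm\|_{L^2_t}^2\lesssim\|b\|_{L^2_t}^2+\|h\|_{L^2_t}^2+\ve^3 .
\]
Lemma \ref{Ldamp} and the second inequality in \eqref{two} give $\|h\|_{L^2_t}^2\lesssim\|b\|_{L^2_t}^2+\ve^2$. Hence $\|b\|_{L^2_t}\gtrsim\ve^{1/2}\simeq\sigma^{-1/8}$ for large $\sigma$. Since $V_d=0$ on $\Sigma$, we have $b=b[v-V]$, and \eqref{basic} gives \eqref{lower}.\qed

\appendix
\section{Technical lemmas}\label{appA}
\begin{lemma}\label{LA1}
Let $n\le2$, $0\le s\le2$ and $1/q=1/q_1+1/q_2$. Then
\[
\|FG\|_{s,q}\lesssim\|F\|_{2,q_1}\|G\|_{s,q_2},\qquad\|FG\|_{3,q}\lesssim\|F\|_{3,q_1}\|G\|_{3,q_2}.
\]
With $\|F\|_*=\sum_\xi\|\hat F(\xi,\cdot)\|$, one also has $\|F\otimes F\|_3\lesssim\|F\|_*\|F\|_{3,\infty}$. For $v\in H^1_0(\Omega)$ and any $s\geq0$,
\begin{equation}\label{A2}
\|v\|_{s,\infty}^2\lesssim\|v\|_s\|\nabla v\|_s .
\end{equation}
If $c$ is analytic near $0$, then $a\mapsto c(a)$ is bounded and Lipschitz from a small ball of $\cH^2_\infty$ into $\cH^2_\infty$.
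\end{lemma}

\begin{proof}
By H\"older's inequality in $z$, the sequence $\|\widehat{FG}(\xi)\|_{L^q}$ is dominated by the convolution of $\|\hat F\|_{L^{q_1}}$ and $\|\hat G\|_{L^{q_2}}$. The first two bounds thus reduce to the product laws in $H^s(\mathbb T^n)$. For the third, use $\langle\xi_1+\xi_2\rangle^3\lesssim\langle\xi_1\rangle^3+\langle\xi_2\rangle^3$ and place the weighted factor in $L^\infty_z$.

Inequality \eqref{A2} follows by summing $\|\hat v\|_{L^\infty}^2\le2\|\hat v\|\|\partial_z\hat v\|$. The last assertion follows by expanding $c$ in a power series in the algebra $\cH^2_\infty$.
\end{proof}

\begin{lemma}\label{LA2}
Let $k\ge1$, and let $W=W_0+\partial_zW_1$ on a fixed bounded interval. Then
\[
\|W\|\lesssim\|W_0\|+k\|W_1\|+k^{-1}\|\partial_zW\| .
\]
\end{lemma}

\begin{proof}
Divide the interval into pieces of length comparable to $1/k$. On each piece, average $W$ against a rescaled bump function of integral one. Integration by parts bounds this average by $Ck^{1/2}(\|W_0\|+k\|W_1\|)$, with norms over the piece. Poincar\'e's inequality bounds the $L^2$ distance from $W$ to the average by $Ck^{-1}\|\partial_zW\|$. Now square and sum.
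\end{proof}

\section{Regular solutions of the limiting system}\label{appB}
\begin{proof}[Proof of Proposition \ref{Plim}]
Use Galerkin subspaces of $\cV^0$ that are invariant under horizontal Fourier multipliers. Since $V_d=0$ on $\Sigma$, we have $\rho V\cdot\nabla V=\dv(\rho V\otimes V)$ on $\Omega$, and this term is orthogonal to $V$. Hence
\[
\|V\|_{L^\infty L^2}+\|\nabla V\|_{L^2L^2}\lesssim R_0 .
\]
Next test with $\langle\nabla'\rangle^6V$. Lemma \ref{LA1} gives
\[
\|V\otimes V\|_3^2\lesssim\|V\|_*^2\,\|V\|_3\|\nabla V\|_3 .
\]
By Young's inequality, for some $c_2>0$,
\[
\frac d{dt}\|\sqrt\rho\,V\|_3^2+c_2\|\nabla V\|_3^2\lesssim\|V\|_*^4\,\|V\|_3^2 .
\]

If $d=2$, then $\|V\|_*^2\lesssim\|V\|_0\|V\|_1\lesssim\|V\|_0\|\nabla V\|_0$. So $\int\|V\|_*^4\,dt\lesssim R_0^4$, and Gr\"onwall's lemma bounds $\|V\|_Z$.

If $d=3$, then $\|V\|_*\lesssim\|V\|_3\lesssim\|\nabla V\|_3$. The right side is at most $C\|V\|_3^4\|\nabla V\|_3^2$, and it is absorbed when $\alpha_0$ is small.

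The usual compactness argument now gives a weak solution with the same bounds. The equation places $\partial_t\langle\nabla'\rangle^3V$ in $L^2(\mathbb R_+;(\cV^0)^*)$, so $V\in C(\mathbb R_+;\cH^3)$.
\end{proof}

\end{document}
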